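\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{1.\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf\Large Mean Value Metrics and Characterizations of Sobolev Spaces\\
via Averages on Balls under a Poincar\'e Inequality
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36; Secondary 42B25, 31C25, 31E05.
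\endgraf{\it Key words and phrases.} Sobolev space, ball average, mean value property, Poincar\'e inequality, square function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every doubling Dirichlet space with a Poincar\'e inequality carries a metric for which Gauss's mean value theorem holds: a function is harmonic if and only if it equals its unweighted averages on small balls. The measure is not changed, and the new balls are uniformly comparable with the old ones. On Ahlfors regular spaces the new metric is comparable with a power of the original distance. Averages on these balls characterize the Sobolev spaces $W^{\alpha,p}$ for all $\alpha\in(0,2]$ and $p\in(1,\infty)$. Thus the approach of Alabern, Mateu and Verdera to smoothness of order greater than one, which can fail for the original distance even on a weighted line, succeeds on all these spaces after a change of metric. The Poincar\'e inequality is necessary for this conclusion.
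\end{abstract}

\section{Introduction}

First order Sobolev spaces on metric measure spaces are well understood through the work of Haj\l asz \cite{Ha}, Cheeger \cite{Ch}, Shanmugalingam \cite{Sh} and many others. Smoothness of higher order is harder to describe, because a metric space has neither affine functions nor second differences. Alabern, Mateu and Verdera \cite{AMV} found a description on $\R^n$ which involves only the averages $A_rf(x):=\fint_{B(x,r)}f$.

\begin{known}[\cite{AMV}]\label{tA}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$ and $f\in L^p(\R^n)$. Then $f\in W^{\alpha,p}(\R^n)$ if and only if
\begin{equation}\label{amv}
\Big\{\int_0^\infty|A_rf-f|^2\frac{dr}{r^{1+2\alpha}}\Big\}^{1/2}\in L^p.
\end{equation}
\end{known}

Dai, Liu, Yang and Yuan obtained the counterpart for the Lusin area function.

\begin{known}[\cite{DLYY}]\label{tB}
Theorem \ref{tA} remains true with $A_r(|A_rf-f|^2)$ in place of $|A_rf-f|^2$ if $p>\max\{1,\frac{2n}{n+2\alpha}\}$, but not if $1<p<\frac{2n}{n+2\alpha}$.
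\end{known}

Both papers also treat $\alpha=2$. Both propose such conditions as a way to define Sobolev spaces of order greater than one on metric measure spaces, and \cite{AMV} asks how the resulting spaces compare with the known ones. There is a positive answer on the sphere \cite{BLP}. On RCD spaces, Hyde \cite{Hy} has characterized $W^{1,2}$ by a related square function, which measures the distance to harmonic functions.

For the given distance, the proposal can fail in very simple spaces. Give $\R$ the weight $\omega:=1+\one_{(0,\infty)}$, with Laplacian $\omega^{-1}(\omega f')'$. Let $f$ be compactly supported, smooth away from $0$, and equal to $\min\{x,2x\}$ near $0$. Then $f$ is harmonic near $0$ and belongs to the domain of the Laplacian in every $L^p$. But its weighted averages satisfy
\[
A_rf(x)-f(x)=\frac{x(r-x)}{3r+x}\qquad\text{for small }0<x<r,
\]
so \eqref{amv} fails when $\alpha\ge1+1/p$. What is missing is the mean value property of harmonic functions. This property is usually regarded as very rigid. For geodesic balls it singles out the harmonic manifolds \cite{Wi}, and on the plane with the $\ell^q$ distance, $q\ne2$, the functions which have it form a finite dimensional space \cite{Ki}.

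The purpose of this paper is to show that this rigidity disappears once the metric may be chosen, and that ball averages then describe the whole scale of Sobolev spaces up to order two.

Let $X$ be a locally compact separable metrizable space, $\mu$ a Radon measure of full support, and $(\E,\mathcal F)$ a regular strongly local Dirichlet form on $L^2(\mu)$, with energy measure $\Gamma$ and generator $L\ge0$. We always assume that the intrinsic distance
\[
d(x,y):=\sup\{f(x)-f(y):\ f\in\mathcal F_{\rm loc}\cap C(X),\ \Gamma(f,f)\le\mu\}
\]
is a complete unbounded metric which induces the topology. Then $(X,d)$ is proper and geodesic. Write $B(x,r)$ for its balls and $V(x,r):=\mu(B(x,r))$. The doubling condition and the Poincar\'e inequality are
\begin{gather}
V(x,R)\le C(R/r)^nV(x,r),\qquad 0<r\le R,\tag{D}\\
\int_{B(x,r)}|f-f_{B(x,r)}|^2\,d\mu\le Cr^2\int_{B(x,r)}d\Gamma(f,f),\qquad f\in\mathcal F.\tag{P}
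\end{gather}
By \cite{Ch}, every complete unbounded doubling metric measure space with a $(1,2)$-Poincar\'e inequality carries such a form, with $d$ bi-Lipschitz equivalent to the given metric. Other examples are uniformly elliptic symmetric divergence form operators with measurable coefficients, $A_2$ weights, complete noncompact manifolds of nonnegative Ricci curvature, and Carnot groups. A function is \emph{harmonic} on an open set if it is a local weak solution of $Lh=0$ there.

For $t>0$, define $r_t(x)$ by
\[
r_t(x)^2\,V(x,r_t(x))=t.
\]
Given $\rho:X\times X\to[0,\infty)$, put
\[
B_\rho(x,t):=\{y:\rho(x,y)<t\},\qquad B_tf(x):=\fint_{B_\rho(x,t)}f\,d\mu.
\]
We call $\rho$ a \emph{mean value gauge} if there are $\theta\in(0,1]$ and $C_*\ge1$ such that
\begin{itemize}
\item[(M1)] $\rho^\theta$ is a metric;
\item[(M2)] $\rho(x,y)\sim d(x,y)^2\,V(x,d(x,y))$;
\item[(M3)] $B_th(x)=h(x)$ for all $x\in X$, all $t>0$ and all $h$ harmonic on $B(x,C_*r_t(x))$.
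\end{itemize}
The sets $B_\rho(x,t)$ are exactly the balls of the metric $\rho^\theta$. By (M2), after increasing $C_*$,
\[
B(x,c\,r_t(x))\subset B_\rho(x,t)\subset B(x,C_*r_t(x)/2).
\]
Our main result is the following.

\begin{theorem}\label{t1}
If {\rm(D)} and {\rm(P)} hold, then $X$ has a mean value gauge. The constants in {\rm(M1)--(M3)} depend only on those in {\rm(D)} and {\rm(P)}.
\end{theorem}

If $V(x,r)\sim r^n$, the metric $\rho^\theta$ is comparable with a power of $d$. For instance, for every bounded measurable symmetric uniformly elliptic matrix $A$, there is a metric on $\R^n$, comparable with a power of $|x-y|$, on whose balls the solutions of $\operatorname{div}A\nabla h=0$ have the mean value property for Lebesgue measure. This appears to be new even for smooth $A$.

Let $W^{\alpha,p}(X)$ be the domain of $L^{\alpha/2}$ in $L^p(\mu)$. Put $R(x,t):=[t/\mu(B_\rho(x,t))]^{1/2}$, which is comparable with $r_t(x)$, and define
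\begin{gather*}
\cG_\alpha(f)(x):=\Big\{\int_0^\infty\frac{|B_tf(x)-f(x)|^2}{R(x,t)^{2\alpha}}\frac{dt}t\Big\}^{1/2},\qquad
\mathcal N(f)(x):=\sup_{t>0}\frac{|B_tf(x)-f(x)|}{R(x,t)^2},\\
\cS_\alpha(f)(x):=\Big\{\int_0^\infty\fint_{B_\rho(x,t)}\frac{|B_tf(y)-f(y)|^2}{R(x,t)^{2\alpha}}\,d\mu(y)\frac{dt}t\Big\}^{1/2}.
\end{gather*}
These expressions involve only $\rho$ and $\mu$. If $V(x,r)\sim r^n$, then $\cG_\alpha(f)$ is pointwise comparable with the function in \eqref{amv}, formed with the quasi-metric $\rho^{1/(n+2)}\sim d$.

\begin{theorem}\label{t2}
Assume {\rm(D)} and {\rm(P)}, and let $\rho$ be any mean value gauge.
\begin{itemize}
\item[\rm(I)] A locally integrable function $f$ on an open set $U$ is harmonic if and only if, on each compact subset of $U$, $B_tf=f$ almost everywhere for all small $t$.
\item[\rm(II)] Let $\alpha\in(0,2)$, $p\in(1,\infty)$ and $f\in L^p(\mu)$. Then $f\in W^{\alpha,p}(X)$ if and only if $\cG_\alpha(f)\in L^p(\mu)$, and
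\[
\|\cG_\alpha(f)\|_p\sim\|L^{\alpha/2}f\|_p.
\]
If also $p>\frac{2n}{n+2\alpha}$, the same is true of $\cS_\alpha(f)$.
\item[\rm(III)] Let $p\in(1,\infty)$ and $f\in L^p(\mu)$. Then $f\in W^{2,p}(X)$ if and only if $\mathcal N(f)\in L^p(\mu)$, and $\|\mathcal N(f)\|_p\sim\|Lf\|_p$.
\end{itemize}
\end{theorem}

No curvature bound or gradient estimate is assumed. For Cheeger's form, the case $\alpha=1$, $p=2$ identifies the space defined by ball averages with the Newtonian space of $(X,d,\mu)$. The hypothesis (P) cannot be weakened.

\begin{theorem}\label{t3}
Assume {\rm(D)}. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] {\rm(P)} holds;
\item[\rm(ii)] there is a mean value gauge such that $\|\cG_1(f)\|_2^2\ls\E(f,f)$ for all $f\in\mathcal F$.
\end{itemize}
\end{theorem}

In (ii), where harmonic functions are not known in advance to be continuous, (M3) need only hold almost everywhere for each $t$ and $h$.

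The closest predecessor of Theorem \ref{t1} is the mean value theorem of Caffarelli \cite{Ca}, proved in detail by Blank and Hao \cite{BH}; see also \cite{AB}. For a uniformly elliptic operator, it uses the obstacle problem to attach nested mean value sets to each point separately. For such sets to be the balls of a metric, the relation ``$y$ lies in the set of radius $t$ around $x$'' must be symmetric and must satisfy the triangle inequality. This couples the conditions at all centers. Unlike Caffarelli's sets, our balls are not canonical, and (M3) asks for harmonicity on a larger ball. Functions defined by the mean value property on a given metric space are studied in \cite{AGG,Ki}, and \cite{Ki} lists their relation to energy minimizers as an open question. Improving a distance within its equivalence class is an idea of Mac\'ias and Segovia \cite{MS}.

Theorem \ref{t1} is proved in Section \ref{s2}. We replace the indicator functions of the sets $\{\rho<t\}$ by symmetric kernels with values in $[0,1]$ which have the mean value property exactly, and then make these kernels more and more nearly $\{0,1\}$-valued. The main tool is a two-variable form of balayage: any change of a kernel which is small in a weak norm can be compensated, symmetrically and exactly, by a uniformly small change in a thin shell. The changes are made by rapid oscillation, in the spirit of Lyapunov's convexity theorem and of Nash's iteration \cite{Na}, and the layers are assembled as in Urysohn's lemma. All losses are polynomial, so the limit is H\"older continuous, and this gives the triangle inequality. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s3}. There we use Campanato's method of approximation by harmonic functions, whose coefficients also appear in \cite{Hy}.

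We end with some notation. The letters $C$ and $c$ denote positive constants, also when used as exponents, which may change from line to line. We write $a\ls b$ for $a\le Cb$, and $a\sim b$ for $a\ls b\ls a$. The symbol $O(\e^\infty)$ means $O(\e^k)$ for every $k$. The Hardy--Littlewood maximal operator of $(X,d,\mu)$ is $\cM$. Harmonic functions are identified with their continuous versions.

\section{Proof of Theorem \ref{t1}}\label{s2}

In this section (D) and (P) are assumed, and constants depend only on them. A doubling measure on an unbounded geodesic space satisfies reverse doubling and the annular decay property \cite{Bu}. In particular $V(x,\cdot)$ is continuous, and $r_t(x)$ is well defined. The inclusion $B(x,r)\subset B(y,r+d(x,y))$ and (D) give, for each fixed $A$,
\begin{gather}
|r_t(x)-r_t(y)|\le d(x,y),\qquad r_t(y)\sim r_t(x)\quad\text{if }d(x,y)\le Ar_t(x),\label{r1}\\
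c\,(t'/t)^{1/(n+2)}\le r_{t'}(x)/r_t(x)\le(t'/t)^{1/2},\qquad t\le t'.\label{r2}
\end{gather}
The heart of the proof is a construction at a single scale.

\begin{lemma}\label{key}
There are $c_0,\beta>0$ such that, for each $t>0$, there is a symmetric function $f_t:X\times X\to[0,1]$ with the following properties:
\begin{itemize}
\item[\rm(i)] $f_t(x,y)=1$ if $d(x,y)\le c_0r_t(x)$, and $f_t(x,y)=0$ if $d(x,y)\ge e^2r_t(x)$;
\item[\rm(ii)] $|f_t(x,z)-f_t(y,z)|\le C[d(x,y)/r_t(y)]^\beta$;
\item[\rm(iii)] if $a\in[0,1)$ and $h$ is harmonic on $B(x,e^3r_t(x))$, then $h(x)$ is the $\mu$-average of $h$ on $\{y:f_t(x,y)>a\}$.
\end{itemize}
\end{lemma}

The proof requires five auxiliary lemmas. We fix $t$ and first make a time change which turns $r_t(x)$ into the unit of length. No constant below depends on $t$.

Let $m:=r_t^{-2}\mu$. The closure of $(\E,\mathcal F\cap C_c(X))$ in $L^2(m)$ is a regular strongly local Dirichlet form with the same energy measures and the same harmonic functions. Denote its generator by $\cL$, its intrinsic distance by $\delta$, and the $\delta$-balls by $D(x,s)$. Then
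\begin{equation}\label{dist}
\delta(x,y)\ge\log\Big(1+\frac{d(x,y)}{r_t(x)}\Big),\qquad
\delta(x,y)\le C_A\frac{d(x,y)}{r_t(x)}\quad\text{if }d(x,y)\le Ar_t(x).
\end{equation}
Indeed, by \eqref{r1}, the function $\log(1+d(x,\cdot)/r_t(x))$ has energy measure at most $m$. The second bound holds because intrinsic distances are determined locally and $r_t\sim r_t(x)$ on $B(x,4Ar_t(x))$.

Thus $\delta$ is proper and geodesic. On $\delta$-balls of bounded radius, $\delta$ and $m$ are comparable with constant multiples of $d$ and $\mu$. So doubling and the Poincar\'e inequality hold up to any fixed radius; as usual, the dilation in the latter is removed by chaining along geodesics. By \cite{St}, up to any fixed radius we have the parabolic Harnack inequality, the H\"older estimate for caloric functions, and near-diagonal lower bounds for the heat kernel and the Dirichlet heat kernels of balls. Moreover, $\cos(s\sqrt{\cL})$ enlarges supports by $\delta$-distance at most $|s|$; see \cite{St,CS}.

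Put $w:=t^{-1/2}r_t^2$ and $\nu:=w^2m$. Then $\log w$ is $C$-Lipschitz for $\delta$, and
\[
\mu=t^{1/2}w\,m,\qquad m(D(x,1))\sim w(x)^{-2},\qquad\nu(D(x,1))\sim1.
\]
The measure $\nu$ is doubling up to any fixed radius, so annular decay gives
\begin{equation}\label{ann}
\nu(\{y:s\le\delta(x,y)\le s+\tau\})\le C\tau^c,\qquad 0\le s\le2,\ 0<\tau\le1.
\end{equation}

Let $\|\cdot\|_\gamma$ denote the supremum norm plus the $\gamma$-H\"older seminorm for $\delta$, on $X$ or on $X\times X$. The local estimates for caloric functions give a $\gamma\in(0,1)$ such that
$\|w^{-1}e^{-s\cL}f\|_\gamma\le C\min\{s,1\}^{-C}\|f\|_{L^2(m)}$.
Integrating in $s$, we find an integer $k_0$ such that
\begin{equation}\label{res}
\|w^{-1}(I+\cL)^{-k_0}f\|_\gamma\ls\|f\|_{L^2(m)}.
\end{equation}
We say that an operator $T$ has \emph{matrix} $[T]$ if
\[
Tf(x)=w(x)\int[T](x,y)f(y)w(y)\,dm(y)=t^{-1/2}w(x)\int[T](x,y)f(y)\,d\mu(y),
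\]
and that it has \emph{range} $s$ if $[T]=0$ on $\{\delta>s\}$. Matrices compose by the rule
\begin{equation}\label{comp}
[TT'](x,y)=\int[T](x,z)[T'](z,y)\,d\nu(z).
\end{equation}
By \eqref{res}, the functional $f\mapsto w(x)^{-1}(I+\cL)^{-k_0}f(x)$ is given by a vector in $L^2(m)$ which is bounded and H\"older continuous in $x$. Hence
\begin{equation}\label{ker}
\|[T]\|_\gamma\ls\tn T:=\|(I+\cL)^{k_0}T(I+\cL)^{k_0}\|_{L^2(m)\to L^2(m)}.
\end{equation}

A \emph{kernel} will mean a symmetric function $F$ on $X\times X$ with $\|F\|_\gamma<\infty$ which vanishes on $\{\delta\ge2\}$. We call $F$ \emph{balanced} if
\begin{equation}\label{bal}
\int F(x,y)[h(y)-h(x)]\,d\mu(y)=0\quad\text{for all $x$ and all $h$ harmonic on }D(x,3).
\end{equation}
This condition is linear and is preserved under bounded pointwise limits. We also use the weak norm
\[
\|F\|_*:=\sup\Big\{\Big|\int F(x,y)\phi(y)\,d\nu(y)\Big|:\ x\in X,\ \|\phi\|_\gamma\le1\Big\}.
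\]

The first lemma uses the wave equation method of \cite{CGT}.

\begin{lemma}\label{lQ}
Let $\e>0$ be small and $P:=e^{-\e^4\cL}$. There is a self-adjoint contraction $Q$ on $L^2(m)$, of range $\e$, such that:
\begin{itemize}
\item[\rm(i)] $\tn Q\le\e^{-C}$ and $\tn{Q-P}=O(\e^\infty)$;
\item[\rm(ii)] $Qh(x)=h(x)$ if $h$ is harmonic on $D(x,2\e)$;
\item[\rm(iii)] if $0\le\chi\le1$, and either $\chi\le e^{-\e^4}$ or $\chi$ is supported in a ball of radius $22$, then
\[
Q_\chi:=\sum_{k\ge0}Q(\chi Q)^k=Q(I-\chi Q)^{-1}
\]
is self-adjoint and $\tn{Q_\chi}\le\e^{-C}$. In the first case $\tn{Q_\chi-P_\chi}=O(\e^\infty)$, where $P_\chi$ is defined in the same way from $P$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $P=\int g(s)\cos(s\sqrt\cL)\,ds$, where $g$ is the Gaussian density of variance $2\e^4$. Multiply $g$ by a smooth even cutoff at scale $\e$, equal to $1$ on $[-\e/2,\e/2]$ and supported in $[-\e,\e]$, and normalize to obtain a probability density $\widetilde g$. Let $Q:=\int\widetilde g(s)\cos(s\sqrt\cL)\,ds$. Each derivative of $g-\widetilde g$ is $O(\e^\infty)$ in $L^1(\R)$, so (i) follows from the spectral theorem.

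Since $\widetilde g$ is even and has mass one, the Dirac mass minus $\widetilde g$ equals $-\psi''$ for some $\psi$ supported in $[-\e,\e]$. Thus $I-Q=\cL\Psi$, where $\Psi:=\int\psi(s)\cos(s\sqrt\cL)\,ds$ enlarges supports by at most $\e$. For $\phi$ supported near $x$ we get $\langle(I-Q)h,\phi\rangle=\E(h,\Psi\phi)=0$. This proves (ii).

Let $U$ be a ball of radius $22$. There is a unit ball outside $U$ at bounded distance from it, so the heat kernel lower bound gives $e^{-\cL}\one_U\le1-c$ on $U$. By Jensen's inequality for the spectral measure and Schur's test, every unit vector $f$ supported in $U$ satisfies
\[
\langle Pf,f\rangle\le\langle e^{-\cL}f,f\rangle^{\e^4}\le(1-c)^{\e^4}.
\]
Hence in both cases of (iii), $\|\chi^{1/2}Q\chi^{1/2}\|\le1-c\e^4$, and so $\sum_k\|(\chi Q)^k\|\ls\e^{-4}$. Now (iii) follows from (i), the formula $Q_\chi=Q+Q(I-\chi Q)^{-1}\chi Q$ and the resolvent identity.
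\end{proof}

Next we construct positive balanced kernels with a prescribed support.

\begin{lemma}\label{lJ}
For each $s\in[1,2]$ there is a balanced kernel $J_s$ such that $\|J_s\|_\gamma\le1$, $J_s=0$ on $\{\delta\ge s\}$, and $J_s\ge c(s-\delta)^C$ on $\{\delta<s\}$.
\end{lemma}

\begin{proof}
Let $\e=10^{-i}$ be small. We first find a balanced kernel $K_i$, vanishing on $\{\delta\ge s-\e\}$, such that
\begin{equation}\label{Ki}
\|K_i\|_\gamma\le\e^{-C_1},\qquad K_i\ge-O(\e^\infty),\qquad K_i\ge\e^{C_1}\ \text{ on }\{\delta\le s-10\e\}.
\end{equation}
Put $a:=s/2-2\e$. Divide a maximal $\e$-separated subset of $(X,\delta)$ into at most $\e^{-C}$ classes, each $10$-separated. For one class, let $\chi:=e^{-\e^4}\sum_z\chi_z$. Here $z$ runs over the class, and $\chi_z$ is an $\e^{-1}$-Lipschitz cutoff equal to $1$ on $D(z,a-\e)$ and to $0$ outside $D(z,a)$. Consider
\[
T:=(1-\chi)Q_\chi(1-\chi).
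\]
A chain in the support of $\chi$ with steps at most $\e$ stays in one of the balls. So $Q_\chi$ has range $2a+2\e=s-2\e$. If $h$ is harmonic on $D(x,3)$, then
\[
Q_\chi((1-\chi)h)(x)=Q_\chi(I-\chi Q)h(x)=Qh(x)=h(x).
\]
Applying this to $h-h(x)$, we see that $[T]$ is balanced. Let $K_i$ be the sum of the matrices $[T]$ over all classes. Since $[P_\chi]\ge0$, the first two bounds in \eqref{Ki} follow from Lemma \ref{lQ} and \eqref{ker}.

Suppose that $\delta(x,y)\le s-10\e$. Take a net point $z$ within $\e$ of a midpoint of $x$ and $y$, and consider its class. Both $x$ and $y$ are within $a-2\e$ of $z$. Let $p^U$ be the Dirichlet heat kernel of $U:=D(z,a-\e)$ with respect to $m$. Keeping only the term $k=\e^{-4}-1$ of $P_\chi$, we obtain
\[
w(x)w(y)[P_\chi](x,y)\ge e^{-1}p^U_1(x,y).
\]
A geodesic from $z$ to $x$ is covered by a Harnack chain in $U$ of $O(\log(1/\e))$ balls, whose radii are small and decrease geometrically. The same holds for $y$. The parabolic Harnack inequality therefore gives, for some $s'\in[1/2,1]$,
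\[
p_1^U(x,y)\ge\e^Cp^U_{s'}(z,z)\gtrsim\e^Cw(z)^2.
\]
As $1-\chi\ge\e^4/2$ and all error terms are $O(\e^\infty)$, this proves \eqref{Ki}.

Write $\e_i:=10^{-i}$ and let $J:=\sum_{i\ge i_0}\e_i^{C_1+1}K_i$, with $i_0$ large. Then $J$ is balanced and $\|J\|_\gamma\le1$. At a point where $\delta<s$, let $i\ge i_0$ be the least index with $\delta\le s-10\e_i$. The terms of index at most $i-2$ vanish there, the term of index $i-1$ is at least $-O(\e_i^\infty)$, and the others are positive. Hence $J\ge\frac12\e_i^{2C_1+1}\ge c(s-\delta)^C$.
\end{proof}

The following lemma is the two-variable balayage.

\begin{lemma}\label{lS}
Let $1\le s<s+\tau\le2$, and let $g$ be a kernel vanishing on $\{\delta\ge s\}$. There is a kernel $g^\sharp$, vanishing outside $\{s<\delta<s+\tau\}$, such that $g-g^\sharp$ is balanced and
\[
\|g^\sharp\|_\infty\le C\tau^{-C}\|g\|_*,\qquad\|g^\sharp\|_\gamma\le C\tau^{-C}\|g\|_\gamma.
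\]
\end{lemma}

\begin{proof}
Take $Q$ from Lemma \ref{lQ} with $\e=c\tau\le\tau/10$, and let $T$ have matrix $g$. We solve $(I-Q)S(I-Q)=T$ near the diagonal and then cut off $S$.

Let $\{\phi_i\}$ be a uniformly Lipschitz partition of unity subordinate to balls $D(z_i,1)$ with $\frac12$-separated centers. Let $\chi_i$ be a Lipschitz cutoff between $D(z_i,10)$ and $D(z_i,11)$, and $\chi_i'$ one between $D(z_i,20)$ and $D(z_i,21)$. For $\chi\in\{\chi_i,\chi_i'\}$ we have
\[
(I-Q)(I+\chi Q_\chi)=I-\Pi_\chi,\qquad\text{where }\Pi_\chi:=(1-\chi)Q_\chi.
\]
Define the locally finite sum $S:=\sum_i(I+\chi_iQ_{\chi_i})\,\phi_iT\,(I+\chi_i'Q_{\chi_i'})^*$. Then
\[
(I-Q)S(I-Q)=\sum_i(I-\Pi_{\chi_i})\,\phi_iT\,(I-\Pi_{\chi_i'})^*.
\]
The matrix of $\phi_iT$ vanishes outside $D(z_i,1)\times D(z_i,3)$. Composition with $\Pi_{\chi_i}$ moves the first variable to distance between $10$ and $12$ from $z_i$. Composition with $\Pi_{\chi_i'}^*$ moves the second variable to distance between $20$ and $22$ from $z_i$. So every term containing a $\Pi$ vanishes on $\{\delta<7\}$, and
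\[
[(I-Q)S(I-Q)]=g\quad\text{on }\{\delta<7\}.
\]
This remains true when we replace $S$ by $(S+S^*)/2$, as we now do.

Let $\zeta$ be an $\e^{-1}$-Lipschitz cutoff equal to $1$ on $[0,s+3\e]$ and to $0$ on $[s+7\e,\infty)$. Let $S'$ have matrix $\zeta(\delta)[S]$, and put $Y:=(I-Q)S'(I-Q)$. Its matrix is symmetric, equals $g$ on $\{\delta\le s\}$, and vanishes on $\{\delta\ge s+\tau\}$. By Lemma \ref{lQ}(ii), $Yh(x)=0$ for $h$ harmonic on $D(x,3)$. Thus $[Y]$ is balanced, and we take $g^\sharp:=g-[Y]$.

For the estimates, note that $[S'-T]=\zeta(\delta)[S-T]$ and
\[
Y-T=(I-Q)(S'-T)(I-Q)-QT-TQ+QTQ.
\]
In each term of $S-T$, and in the last three terms above, $T$ is composed on at least one side with an operator of bounded range whose matrix has H\"older norm at most $\e^{-C}$. By \eqref{comp} and the symmetry of $g$, the matrix of such a composition is bounded by $\e^{-C}\|g\|_*$ and has H\"older norm at most $\e^{-C}\|g\|_\gamma$. Each further composition or cutoff multiplies these two norms by at most $\e^{-C}$. The sum over $i$ has bounded overlap, so the lemma follows.
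\end{proof}

We now show that increasing kernels can be separated from one another by a weakly small change.

\begin{lemma}\label{lD}
Let $\kappa>0$ be small, $N\le1/\kappa$, and let $0\le H_1\le\dots\le H_N\le1$ be kernels with $\|H_j\|_\gamma\le1/\kappa$. There are kernels $\widetilde H_j$ with values in $[0,1]$ such that
\begin{itemize}
\item[\rm(i)] $\widetilde H_{j+1}=1$ where $\widetilde H_j>0$, and $\widetilde H_j=H_j$ where $H_j\in\{0,1\}$;
\item[\rm(ii)] $\|\widetilde H_j\|_\gamma\le\kappa^{-C}$ and $\|\widetilde H_j-H_j\|_*\le\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma:=\kappa^3$. We use Christ's dyadic cubes \cite{Chr} for $(X,\delta,\nu)$ at scales below $1$, where $\nu$ is doubling. Take the coarsest generation whose cubes $E$ all have diameter at most $\sigma^{1/\gamma}$. By \eqref{ann} there is a finer generation, of side at least $\sigma^C$, which divides each $E$ into cubes $E_1,E_2,\dots$ with $\nu(E_k)\le\sigma\nu(E)$. Define
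\[
\vartheta(y):=\frac{\nu(E_1\cup\dots\cup E_k)}{\nu(E)}\min\{1,\sigma^{-C'}\delta(y,X\setminus E_k)\},\qquad y\in E_k,
\]
and $\vartheta:=0$ on the null set not covered by the cubes. This function is $2\sigma^{-C'}$-Lipschitz. If $C'$ is large, the small boundary property of the cubes shows that the minimum equals $1$ outside a subset of $E$ of measure $\sigma\nu(E)$. Hence, for every arc $I$ of $\R/\Z$,
\begin{equation}\label{equi}
\nu(\{y\in E:\vartheta(y)\in I\})=(|I|+O(\sigma))\,\nu(E).
\end{equation}
Let $\xi(x,y):=2\operatorname{dist}(\vartheta(x)+\vartheta(y),\Z)\in[0,1]$, and set
\[
\xi_j:=(1-N\sigma)\xi+(N-j)\sigma,\qquad\widetilde H_j:=\min\{1,(H_j-\xi_j)_+/\sigma\}.
\]
Since $0\le\xi_j\le1-\sigma$ and $\xi_{j+1}=\xi_j-\sigma$, we have (i). The H\"older bound is clear.

Fix $x$ and $E$. On $E$, the function $H_j(x,\cdot)$ is within $\kappa^2$ of a constant $a\in[0,1]$. Thus $\widetilde H_j(x,\cdot)$ equals $1$ where $\xi<a-C\kappa^2$ and $0$ where $\xi>a+C\kappa^2$. By \eqref{equi}, the $\nu$-average of $(\widetilde H_j-H_j)(x,\cdot)$ on $E$ is $O(\kappa^2)$. A function with $\|\phi\|_\gamma\le1$ oscillates by at most $\sigma$ on $E$. Summing over the cubes which meet $D(x,2)$ gives $\|\widetilde H_j-H_j\|_*\le C\kappa^2\le\kappa$.
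\end{proof}

We can now set up the iteration. Let $1/\tau$ be an integer. A \emph{$\tau$-ladder} of length $N$ consists of a width $\ell\ge\tau$, radii $s_1,\dots,s_N$ with
\[
1+2\ell\le s_1,\qquad s_i+5\ell\le s_{i+1},\qquad s_N+2\ell\le2,
\]
and balanced kernels $F_1,\dots,F_N$, with values in $[0,1]$ and $\|F_i\|_\gamma\le1/\tau$, which satisfy the two conditions below. Write
\[
A_i:=\{|\delta-s_i|\le2\ell\},\qquad Z_i:=\{s_i-2\ell\le\delta\le s_i-\ell\}.
\]
\begin{itemize}
\item[(a)] $F_i\ge\tau$ on $Z_i$, $F_i\le\frac12$ on $A_i$, and $F_i=0$ on $\{\delta\ge s_i\}$.
\item[(b)] $F_{i+1}=1$ on $\{F_i>0\}\cup A_i$, for $i<N$.
\end{itemize}
Thus $Z_i$ is a shell in which $F_i$ can be corrected without disturbing the other kernels. Note that $N\le1/\tau$. We put $F_0:=0$.

\begin{lemma}\label{lR}
There is an integer $b\ge2$ with the following property. If $M:=1/\tau$ is large enough, then for every $\tau$-ladder $(F_i)$ of length $N$ there is a $\tau^b$-ladder $(F_j')$ of length $NM$ such that, for $(i-1)M<j\le iM$,
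\begin{equation}\label{loc}
F_j'=1\ \text{ where }F_{i-1}=1,\qquad F_j'=0\ \text{ where }F_{i+1}<1\quad(\text{the latter for }i<N).
\end{equation}
If $N=1$, we can also arrange that every $F_j'$ equals $1$ on $\{\delta\le\tau^b\}$.
\end{lemma}

\begin{proof}
Write $j=(i-1)M+a$ with $1\le a\le M$. The new radii are $s_j':=s_i+a\ell/M$. We shall choose three powers of $\tau$, namely $\eta$, $\ell'$ and $\kappa$, in this order, with exponents depending only on (D) and (P).

\emph{Step 1: interpolating kernels with different supports.}
Let $g$ be $J_{s_j'}$ times a piecewise linear cutoff in $\delta$, equal to $1$ for $\delta\le s_i-2\ell$ and to $0$ for $\delta\ge s_i-\frac32\ell$. Take $g^\sharp$ from Lemma \ref{lS}, supported in $\{s_i-\frac32\ell\le\delta\le s_i-\ell\}$. Then
\[
\widetilde J_j:=J_{s_j'}-(g-g^\sharp)
\]
is balanced and supported in $A_i$. It equals $J_{s_j'}$ on $\{\delta\ge s_i-\ell\}$, and $\|\widetilde J_j\|_\gamma\le\tau^{-C}$. Choose $\eta\le\tau^3$ with $\eta\|\widetilde J_j\|_\infty\le\tau^3$ for all $j$. Define $G_0:=0$ and the balanced kernels
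\[
G_j:=\Big(1-\frac aM\Big)F_{i-1}+\frac aMF_i+\eta\sum_{(i-1)M<k\le j}\widetilde J_k.
\]
The increment $G_j-G_{j-1}$ equals $\tau(F_i-F_{i-1})+\eta\widetilde J_j$, plus, when $a=1$ and $i>1$, a term supported in $A_{i-1}$ of size at most $\tau^2$. Now $\widetilde J_j$ can be negative only on $Z_i$, where $F_i-F_{i-1}\ge\tau$. On $A_{i-1}$ we have $F_i-F_{i-1}\ge\frac12$, and on $A_N$ we have $F_N\le\frac12$. Therefore
\[
0\le G_1\le\dots\le G_{NM}\le G_{NM+1}:=1.
\]
Moreover, $G_j=\eta J_{s_j'}$ on $\{\delta\ge s_j'-\ell/M\}$. Since $\ell/M\ge\tau^2$, Lemma \ref{lJ} and the formula for the increments give
\begin{equation}\label{gap}
\min\{G_j-G_{j-1},\,G_{j+1}-G_j\}\ge\tau^C\quad\text{on }\Sigma_j:=\Big\{s_j'-\frac{2\ell}{3M}\le\delta\le s_j'-\frac{\ell}{3M}\Big\}.
\end{equation}
On $A_i$ we have $F_{i-1}=0$ and, if $i<N$, $F_{i+1}=1$. Hence changes made inside $A_i$ do not affect \eqref{loc}. In particular $G_j$ satisfies \eqref{loc}.

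\emph{Step 2: reserving a thin shell for each kernel.}
Let $\ell'\le\tau^3$. Let $\omega_j$ be the piecewise linear function of $\delta$ which equals $1$ within $3\ell'$ of the set $\{s_k':k<j\}$ and $0$ at distance at least $4\ell'$ from it. If $N=1$, we add the point $0$ to this set. Put $g_j:=\omega_j(1-G_j)$. By \eqref{ann}, $\|g_j\|_*\ls\tau^{-2}(\ell')^c$. Lemma \ref{lS} gives $g_j^\sharp$ supported in $\Sigma_j$, with
\[
\|g_j^\sharp\|_\infty\le\tau^{-C}(\ell')^c,
\]
where $C$ does not depend on $\ell'$. Choose $\ell'$ so that this is less than the lower bound in \eqref{gap}. Define the balanced kernels
\[
H_j:=G_j+g_j-g_j^\sharp.
\]
The functions $G_j+g_j=1-(1-\omega_j)(1-G_j)$ increase with $j$. The shells $\Sigma_j$ are disjoint from each other and from the supports of all the $\omega_k$. So \eqref{gap} gives $0\le H_1\le\dots\le H_{NM}\le1$. Also $\|H_j\|_\gamma\le\tau^{-C}/\ell'$, and
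\begin{equation}\label{wall}
H_j=\eta J_{s_j'}\ \text{ on }\{\delta\ge s_j'-3\ell'\},\qquad H_{j+1}=1\ \text{ on }\{|\delta-s_j'|\le3\ell'\}.
\end{equation}
The kernel $H_j$ still satisfies \eqref{loc}. Indeed, $\Sigma_j\subset A_i$, and $g_j=0$ where $G_j=1$. If $i<N$, then $\omega_j$ is supported in $A_1\cup\dots\cup A_i$, where $F_{i+1}=1$.

\emph{Step 3: separating the kernels.}
Apply Lemma \ref{lD} to $(H_j)$ with a small $\kappa$. Let $\zeta_j$ be the piecewise linear cutoff in $\delta$ equal to $1$ for $\delta\le s_j'-3\ell'$ and to $0$ for $\delta\ge s_j'-2\ell'$. Put $e_j:=\zeta_j(\widetilde H_j-H_j)$, so that $\|e_j\|_*\ls\kappa/\ell'$. Lemma \ref{lS} gives $e_j^\sharp$ supported in $Z_j':=\{s_j'-2\ell'\le\delta\le s_j'-\ell'\}$, with $\|e_j^\sharp\|_\infty\le(\ell')^{-C}\kappa$. By \eqref{wall}, $\eta(\ell')^C\le H_j\le\eta$ on $Z_j'$. Choose $\kappa$ so that $|e_j^\sharp|\le H_j/2$, and set
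\[
F_j':=H_j+e_j-e_j^\sharp.
\]
These kernels are balanced and take values in $[0,1]$. For a large fixed $b$ we have $\ell'\ge\tau^b$ and $\|F_j'\|_\gamma\le\tau^{-b}$, and (a) holds with $\tau^b$, $\ell'$ and $s_j'$. The conditions on the radii are clear.

Observe that $F_j'=H_j$ wherever $H_j\in\{0,1\}$. This gives \eqref{loc} and the assertion for $N=1$. By \eqref{wall}, it also gives $F_{j+1}'=1$ on $\{|\delta-s_j'|\le3\ell'\}$. At any other point where $F_j'>0$ we have $\delta<s_j'-3\ell'$. There $F_j'=\widetilde H_j$, and so $F_{j+1}'=\widetilde H_{j+1}=1$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For a small fixed $\tau_0\le1/8$, the kernel $\frac12J_{3/2}$, with $s_1=3/2$ and $\ell=1/10$, is a $\tau_0$-ladder of length $N_0=1$. Lemma \ref{lR} produces $\tau_q$-ladders $(F_i^q)$ of length $N_q$, where $\tau_{q+1}=\tau_q^b$ and $N_{q+1}=N_q/\tau_q$. Put
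\[
u_q:=\frac1{N_q}\sum_{i=1}^{N_q}F_i^q.
\]
By (b), at each point the sequence $(F_i^q)_i$ consists of zeros, then at most one number in $(0,1)$, then ones. Hence \eqref{loc} gives $F_j^{q+1}=F_i^q$ for all $j$ associated with $i$, except for at most two values of $i$. For $q\ge1$ it follows that
\[
\|u_{q+1}-u_q\|_\infty\le2/N_q\le2\tau_{q-1},\qquad\|u_{q+1}-u_q\|_\gamma\le2\tau_{q-1}^{-b^2}.
\]
With $\beta:=\gamma/(2+2b^2)$, interpolation gives $\|u_{q+1}-u_q\|_\beta\ls\tau_{q-1}^{1/2}$. So $u_q$ converges uniformly to a symmetric function $u$ with $0\le u\le1$ and $\|u\|_\beta\le C$. It vanishes on $\{\delta\ge2\}$. On $\{\delta\le\tau_1\}$ we have $u_1=1$, and hence $u\ge1-4\tau_0\ge\frac12$.

The form of the sequence $(F_i^q)_i$ also shows that
\[
\Big(u_q-1+\frac k{N_q}\Big)_+=\frac1{N_q}\sum_{i\le k}F_i^q,\qquad0\le k\le N_q.
\]
The right side is balanced. Letting $q\to\infty$, we find that $(u-a)_+$ satisfies \eqref{bal} for every $a\in[0,1]$. Taking the right derivative in $a$, by dominated convergence, so does $\one_{\{u>a\}}$ for every $a\in[0,1)$. By \eqref{dist}, the function $f_t:=\min\{1,2u\}$ has all the required properties.
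\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{r2}, we can fix $\Lambda>1$ such that $c_0r_{\Lambda t}\ge e^2r_t$ for all $t$. Write $\varphi_k:=f_{\Lambda^k}$. Then $\varphi_{k+1}=1$ wherever $\varphi_k>0$. For $x\ne y$ define the finite sum
\[
\mathcal U(x,y):=\sum_{k\ge1}[1-\varphi_k(x,y)]-\sum_{k\le0}\varphi_k(x,y),
\]
and set $\rho(x,y):=\Lambda^{\mathcal U(x,y)}$ and $\rho(x,x):=0$. Then $\rho$ is symmetric and
\[
\{\rho<\Lambda^{k-a}\}=\{\varphi_k>a\},\qquad k\in\Z,\ a\in[0,1).
\]
Thus (M2) and (M3) follow from Lemma \ref{key}(i), (iii) and \eqref{r2}.

To prove the triangle inequality, let $x,y,z$ be distinct. By symmetry we may assume that $\rho(y,z)=t$ and $\rho(x,y)=qt$ with $q\le1$. By (M2) and \eqref{r2}, $d(y,z)\ls r_t(y)$ and $d(x,y)\ls q^{1/(n+2)}r_t(y)$. In the sum
\[
\mathcal U(x,z)-\mathcal U(y,z)=\sum_k[\varphi_k(y,z)-\varphi_k(x,z)],
\]
the terms with $\Lambda^k\le t$ are nonpositive and those with $\Lambda^k\ge Ct$ vanish. Lemma \ref{key}(ii) bounds the others. Hence $\rho(x,z)\le t\exp(C_2q^{\beta'})$, where $\beta':=\beta/(n+2)$. If $\theta\le\min\{\beta',(\log2)/C_2\}$, then
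\[
\rho(x,z)^\theta\le t^\theta\,2^{q^\theta}\le t^\theta(1+q^\theta)=\rho(y,z)^\theta+\rho(x,y)^\theta.
\]
This proves (M1), and with it Theorem \ref{t1}.
\end{proof}

\begin{remark}
(i) Theorem \ref{t1} also holds when $X$ is compact, for instance on every closed Riemannian manifold. Lemma \ref{key} only requires the $\delta$-diameter to be large, which is true for $t\le\Lambda^{k_1}$ with a suitable $k_1$. One takes $\mathcal U:=k_1-\sum_{k\le k_1}\varphi_k$. For larger $t$, (M3) concerns only constant functions if $C_*$ is large.

(ii) In general one cannot ask for a metric comparable with $d$ itself. Averaging the mean value identity over the radii of such a metric represents $h$ by a Lipschitz kernel, so all harmonic functions would be locally Lipschitz. This fails for Meyers' uniformly elliptic operators in the plane \cite{Me}, which have the solutions $|x|^{a-1}x_1$, $0<a<1$.
\end{remark}

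\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s3}

Until the proof of Theorem \ref{t3}, we assume (D) and (P) and fix a mean value gauge $\rho$. Constants may now also depend on those in (M1)--(M3), and on $\alpha$ and $p$. We use the following standard facts.

By \cite{St}, the kernels of $e^{-s^2L}$ and $\Theta_s:=s^2Le^{-s^2L}$ are bounded in absolute value by $CV(x,s)^{-1}e^{-cd(x,y)^2/s^2}$. Bounded harmonic functions on $X$ are constant, and $L^1_{\rm loc}$ limits of harmonic functions are harmonic. A ball $U$ of radius $r$ has a symmetric Green function $g_U\ge0$, extended by zero, and its Green operator $G_U$ has norm at most $Cr^2$ on $L^1$ and on $L^\infty$. If $U\subset U'$, then $g_{U'}(\cdot,y)-g_U(\cdot,y)$ and $G_{U'}\phi-G_U\phi$ are harmonic on $U$, for all $y\in X$ and $\phi\in L^1$.

Let $\Phi$ be an even Schwartz function. The argument for \eqref{ker}, applied to $L$ at scale $s$, bounds the kernel of $\Phi(s\sqrt L)$ by a fixed Schwartz seminorm of $\Phi$ times $[V(x,s)V(y,s)]^{-1/2}$, and gives the corresponding H\"older estimate at scale $s$. If $\widehat\Phi$ is supported in $[-a,a]$, this kernel vanishes for $d(x,y)>as$. In that case, as in Lemma \ref{lQ}(ii), $\Phi(s\sqrt L)h(x)=\Phi(0)h(x)$ for $h$ harmonic on $B(x,2as)$.

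For $\alpha\in(0,2)$, $p\in(1,\infty)$ and $f\in L^p$,
\begin{equation}\label{LP}
\|L^{\alpha/2}f\|_p\sim\Big\|\Big\{\int_0^\infty|s^{-\alpha}\Theta_sf|^2\frac{ds}s\Big\}^{1/2}\Big\|_p,
\end{equation}
and the right side is finite exactly when $f\in W^{\alpha,p}(X)$. This is the square function estimate coming from the bounded holomorphic functional calculus of $L$, which is injective on $L^p$; see \cite{CDMY}. For the last assertion one applies the estimate to $e^{-\e L}f$. Finally, we use the Fefferman--Stein inequality for $\cM$ on $L^p(L^q)$, $1<p,q<\infty$; see \cite{GLY}.

The main point is that ball averages control $\Theta_s$ pointwise.

\begin{lemma}\label{low}
There are $C_0,K>1$ such that, for all $f\in L^p$, $1<p<\infty$, all $x\in X$ and all $s>0$,
\[
|\Theta_sf(x)|\ls\sum_{j\ge0}C_0^{-3j}\,\mathcal D(x,C_0^js),
\]
where
\[
\mathcal D(x,s):=\int_{s^2V(x,s)/K}^{s^2V(x,s)}\fint_{B(x,C_0s)}|B_tf-f|\,d\mu\,\frac{dt}t.
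\]
\end{lemma}

To prove it, we factor the symmetric operator
\[
T_tf(x):=\int_{B_\rho(x,t)}[f(x)-f(y)]\,d\mu(y)
\]
into $L$ and an approximate identity.

\begin{lemma}\label{lH}
For each $t>0$ there are a number $c_t$ with $|c_t|\sim t$ and an operator $H_tf(y)=\int H_t(y,x)f(x)\,d\mu(x)$ such that:
\begin{itemize}
\item[\rm(i)] $H_t1=1$, and $H_t(y,x)=0$ unless $\rho(x,y)\le Ct$;
\item[\rm(ii)] the integral of $|H_t(y,x)|$ in either variable is at most $C$;
\item[\rm(iii)] $H_tf-c_t^{-1}G_B(T_tf)$ is harmonic on $B$, for every ball $B$ and every $f\in L^1_{\rm loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\ne y$ and a ball $U\supset B(x,C_*r_t(x))$, put
\[
k(y,x):=T_t[g_U(\cdot,y)](x).
\]
By (M3), this does not depend on $U$. The smallest choice of $U$ shows that $k(y,x)=0$ unless $d(x,y)<C_*r_t(x)$, and that
\[
\int|k(y,x)|\,d\mu(y)\ls\mu(B_\rho(x,t))\,r_t(x)^2\ls t.
\]
For fixed $y$, by \eqref{r1} the single ball $U=B(y,Cr_t(y))$ serves for all relevant $x$. This gives $\int|k(y,x)|\,d\mu(x)\ls t$ as well.

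Let $\mathcal Kf(y):=\int k(y,x)f(x)\,d\mu(x)$. If $f\in L^1$ has bounded support and $U$ is large, the symmetry of $\rho$ and Fubini's theorem give
\begin{equation}\label{fact}
\mathcal Kf=G_U(T_tf).
\end{equation}
Hence $\mathcal Kf-G_B(T_tf)$ is harmonic on $B$. This extends to $f\in L^1_{\rm loc}$, since only the values of $f$ on a bounded set matter. In particular $\mathcal K1$ is harmonic on $X$ and bounded by $Ct$, so it is a constant $c_t$. Once we know that $|c_t|\gtrsim t$, we can take $H_t:=\mathcal K/c_t$.

Fix $x$, let $R$ be large, and put $v:=\Phi(R\sqrt L)\one_{B(x,3R)}$, where $\Phi(0)=1$ and $\widehat\Phi$ is supported in $[-\frac12,\frac12]$. Then $v=1$ on $B(x,R)$, and $v$ is supported in $B(x,4R)$. It is bounded and H\"older continuous at scale $R$, and $|Lv|\ls R^{-2}$. By \eqref{r2}, $\sup_{B(x,5R)}r_t=o(R)$ as $R\to\infty$. Therefore $\mathcal Kv-c_tv=o(1)$ uniformly on $B(x,4R)$, and \eqref{fact} gives
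\begin{equation}\label{up}
\langle T_tv,v\rangle=\langle\mathcal Kv,Lv\rangle\ls(|c_t|+o(1))\,R^{-2}V(x,R).
\end{equation}
For a lower bound, let $\widetilde v(y)$ be the average of $v$ with the weight $(c\,r_t(y)-d(y,\cdot))_+$, where $c$ is small. Since $r_t$ is $1$-Lipschitz, the local Lipschitz constant of $\widetilde v$ at $y$ is at most
\[
\frac C{r_t(y)}\fint_{B_\rho(y,t)}|v(z)-v(y)|\,d\mu(z).
\]
By the Cauchy--Schwarz inequality,
\[
t\,\E(\widetilde v,\widetilde v)\ls\iint_{\{\rho<t\}}|v(z)-v(y)|^2\,d\mu(z)\,d\mu(y)=2\langle T_tv,v\rangle.
\]
For large $R$, $\widetilde v$ equals $1$ on $B(x,R/2)$ and $0$ outside $B(x,5R)$. So (P) on $B(x,7R)$ gives $\E(\widetilde v,\widetilde v)\gtrsim R^{-2}V(x,R)$. Comparing with \eqref{up} and letting $R\to\infty$, we obtain $|c_t|\gtrsim t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
Let $C_0:=2+3C_*$ and
\[
\Omega(x,s):=\inf\Big\{\fint_{B(x,s)}|f-h|\,d\mu:\ h\text{ harmonic on }B(x,s)\Big\}.
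\]
We claim that for all large $K$, with $C$ independent of $K$,
\begin{equation}\label{camp}
\Omega(x,s)\le CK^{-\theta}\,\Omega(x,C_0s)+CK\,\mathcal D(x,s).
\end{equation}
Write $B:=B(x,s)$ and $t_1:=s^2V(x,s)$. Let $h$ be harmonic and integrable on $C_0B$, and put $\phi:=(f-h)\one_{C_0B}$. Since $r_{t_1}\le3s$ on $2B$, (M3) gives
\begin{equation}\label{same}
\phi-B_t\phi=f-B_tf\quad\text{on }2B,\qquad t\le t_1.
\end{equation}
Let $t\in[t_1/K,2t_1/K]$. For large $K$, the restriction of $H_t\phi$ to $B$ depends only on the restriction of $\phi$ to $2B$. By Lemma \ref{lH}(iii) and \eqref{same}, the function $h+H_t\phi-c_t^{-1}G_B(T_tf)$ is harmonic on $B$. Hence
\begin{equation}\label{om}
\Omega(x,s)\le\fint_B|\phi-H_t\phi|\,d\mu+CK\fint_B|f-B_tf|\,d\mu.
\end{equation}

Put $\psi(u):=\int_{t_1/2}^{t_1}\one_{\{u<t'\}}\,dt'/t'$, and let $\phi_1(y)$ be the average of $\phi$ with the weight $\psi(\rho(y,\cdot))$. It is an average of the numbers $B_{t'}\phi(y)$, with bounded density with respect to $dt'/t'$. So \eqref{same} and Lemma \ref{lH}(ii) give
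\[
\fint_B|(I-H_t)(\phi-\phi_1)|\,d\mu\ls\fint_{2B}|\phi-\phi_1|\,d\mu\ls\mathcal D(x,s).
\]
On the other hand, $\psi(u)$ is a Lipschitz function of $(u/t_1)^\theta$. By (M1),
\[
|\phi_1(y)-\phi_1(z)|\ls[\rho(y,z)/t_1]^\theta\fint_{C_0B}|\phi|\,d\mu,\qquad y,z\in2B.
\]
Lemma \ref{lH}(i) and (ii) now give $|\phi_1-H_t\phi_1|\ls K^{-\theta}\fint_{C_0B}|\phi|\,d\mu$ on $B$. Insert these bounds in \eqref{om}, average over $t$, and take the infimum over $h$. This proves \eqref{camp}.

Fix $K$ with $CK^{-\theta}\le C_0^{-3}$. Since $\Omega(x,R)\le\fint_{B(x,R)}|f|\,d\mu\to0$ as $R\to\infty$, iteration yields
\begin{equation}\label{iter}
\Omega(x,s)\ls\sum_{j\ge0}C_0^{-3j}\mathcal D(x,C_0^js).
\end{equation}
By a smooth partition of the Fourier transform, write $e^{-\lambda^2}=\sum_{j\ge0}\Phi_j(\lambda)$. Here $\Phi_j$ is even, $\widehat{\Phi_j}$ is supported in $[-C_0^j/2,C_0^j/2]$, and each Schwartz seminorm of $\Phi_j$ decays faster than any power of $C_0^{-j}$. At the point $x$, the operator $s^2L\Phi_j(s\sqrt L)$ annihilates functions harmonic on $B(x,C_0^js)$. Its kernel is supported in this ball and, by (D), is bounded by $CC_0^{-4j}/V(x,C_0^js)$. Thus $|\Theta_sf(x)|\ls\sum_jC_0^{-4j}\Omega(x,C_0^js)$, and \eqref{iter} completes the proof.
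\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first prove (I). One implication is (M3). For the other, let $B$ be a ball with $\overline{2B}\subset U$. For small $t$ we have $T_tf=0$ on $B$, so $H_tf$ is harmonic on $B$. By Lemma \ref{lH}(i), (ii) and the density of continuous functions, $H_tf\to f$ in $L^1(B)$ as $t\to0$. Hence $f$ is harmonic.

Next we prove the lower bounds in (II) and (III). For $\alpha\in(0,2]$, put $F_t:=r_t^{-\alpha}|B_tf-f|$. In the integral defining $\mathcal D(x,s)$ we have $r_t\sim s$ on $B(x,C_0s)$. Hence
\begin{equation}\label{DM}
s^{-\alpha}\mathcal D(x,s)\ls\int_{s^2V(x,s)/K}^{s^2V(x,s)}\cM F_t(x)\frac{dt}t.
\end{equation}
The same bound holds with $B_tF_t$ in place of $F_t$, because Fubini's theorem gives $\int_{B(x,C_0s)}F_t\,d\mu\ls\int_{B(x,Cs)}B_tF_t\,d\mu$.

Let $\alpha<2$. Lemma \ref{low}, Minkowski's inequality and \eqref{DM} give
\[
\int_0^\infty|s^{-\alpha}\Theta_sf(x)|^2\frac{ds}s\ls\int_0^\infty[\cM F_t(x)]^2\frac{dt}t,
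\]
and likewise with $B_tF_t$. Note that $B_tF_t\le[B_t(F_t^2)]^{1/2}$. By the Fefferman--Stein inequality and \eqref{LP}, if $\cG_\alpha(f)$ or $\cS_\alpha(f)$ belongs to $L^p$, then $f\in W^{\alpha,p}(X)$ and
\[
\|L^{\alpha/2}f\|_p\ls\min\{\|\cG_\alpha(f)\|_p,\|\cS_\alpha(f)\|_p\}.
\]
For $\alpha=2$, Lemma \ref{low} and \eqref{DM} give $|Le^{-s^2L}f|\ls\cM(\mathcal N(f))$ for all $s$. If $\mathcal N(f)\in L^p$, then weak compactness and the closedness of $L$ show that $f\in W^{2,p}(X)$ and $\|Lf\|_p\ls\|\mathcal N(f)\|_p$.

We turn to the upper bounds. Fix $x$ and $t$, write $r:=r_t(x)$, and let $y\in B_\rho(x,t)$. Let $g\in L^p$, $v:=e^{-s^2L}g$ and $U:=B(y,C_*r_t(y))$. Since $v-G_U(Lv)$ is harmonic on $U$, (M3) gives
\begin{equation}\label{second}
|v(y)-B_tv(y)|\ls r^2\sup_{B(x,Cr)}|Lv|.
\end{equation}
For $s\ge r$, the Gaussian bounds show that the right side is at most $C(r/s)^2\cM g(x)$. For $s\le r$ they give
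\begin{equation}\label{small}
|v(x)|+|B_tv(y)|\ls\cM g(x).
\end{equation}
They also give, for $s\le r$ and $1\le q\le2$,
\begin{equation}\label{area}
\Big(\fint_{B_\rho(x,t)}|v|^2\,d\mu\Big)^{1/2}\ls(r/s)^{n(\frac1q-\frac12)}[\cM(|g|^q)(x)]^{1/q}.
\end{equation}
To see this, split $g$ into its parts inside and outside $B(x,C_*r)$. The outer part contributes at most $C\cM g(x)$. For the inner part, interpolate between the $L^q$ contraction property and the $L^q$--$L^\infty$ bound $CV(y,s)^{-1/q}\ls(r/s)^{n/q}V(x,r)^{-1/q}$.

We apply these estimates to the formula
\[
f=4\int_0^\infty e^{-s^2L}\Theta_sf\,\frac{ds}s,
\]
which converges in $L^p$ and at the Lebesgue points of $f$. At such points, \eqref{second} and \eqref{small} yield
\[
r^{-\alpha}|f(x)-B_tf(x)|\ls\int_0^\infty\min\Big\{\Big(\frac sr\Big)^\alpha,\Big(\frac rs\Big)^{2-\alpha}\Big\}\cM(s^{-\alpha}\Theta_sf)(x)\frac{ds}s.
\]
By (D), the set of $t$ for which $r_t(x)$ lies in an interval $[a,2a]$ has bounded measure for $dt/t$. Schur's test, the Fefferman--Stein inequality and \eqref{LP} therefore give $\|\cG_\alpha(f)\|_p\ls\|L^{\alpha/2}f\|_p$ for $\alpha\in(0,2)$.

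If $p>\frac{2n}{n+2\alpha}$, choose $q\in[1,\min\{p,2\})$ such that $\alpha':=\alpha-n(\frac1q-\frac12)>0$. By \eqref{area}, the same argument applies to $\cS_\alpha(f)$, with $(s/r)^{\alpha'}$ in place of $(s/r)^\alpha$ and $[\cM(|\cdot|^q)]^{1/q}$ in place of $\cM$. This proves (II).

Finally, for $f\in W^{2,p}(X)$ write $f=e^{-r^2L}f+\int_0^{r^2}e^{-uL}Lf\,du$. Apply \eqref{second} to the first term and \eqref{small} to the second. This gives $\mathcal N(f)\ls\cM(Lf)$ almost everywhere, which proves (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Theorems \ref{t1} and \ref{t2} show that (i) implies (ii). For the converse we use a theorem of Grigor'yan and Hu \cite{GH}. Under doubling and reverse doubling, the elliptic Harnack inequality and the capacity estimate
\begin{equation}\label{cap}
\operatorname{cap}(B(x,r),B(x,Ar))\sim r^{-2}V(x,r)\qquad\text{for each fixed }A>1
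\end{equation}
imply the Gaussian upper bound and the near-diagonal lower bound for the heat kernel. These bounds imply the parabolic Harnack inequality \cite{BGK}, and hence (P) \cite{St}.

Assume (ii). Let $B:=B(x,r)$ and $t_1:=r^2V(x,r)$. For $y,z\in B$, (M2) gives $B_\rho(y,t_1)\subset B_\rho(z,Ct_1)$, and these sets have comparable measures. If $h\ge0$ is harmonic on a large fixed multiple of $B$, then (M3) gives $h(y)\ls h(z)$ for almost all $y,z\in B$. This is the elliptic Harnack inequality.

The upper bound in \eqref{cap} follows from a Lipschitz cutoff. For the lower bound, let $f\in\mathcal F$ vanish outside $B$. By reverse doubling there is a constant $K$ such that $\mu(B_\rho(y,t))\ge2\mu(B)$ for $y\in B$ and $t\ge Kt_1$. For such $t$ we have $|B_tf|\le\frac12\fint_B|f|\,d\mu$ on $B$, and so $\|f\|_2\le2\|f-B_tf\|_{L^2(B)}$. Integrating over $t\in[Kt_1,2Kt_1]$, we obtain
\[
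\|f\|_2^2\ls r^2\|\cG_1(f)\|_2^2\ls r^2\E(f,f).
\]
Applied to the ball $B(x,Ar)$, this gives the lower bound in \eqref{cap} and completes the proof.
\end{proof}

\begin{remark}
(i) The threshold $\frac{2n}{n+2\alpha}$ in Theorem \ref{t2}(II) cannot be lowered when it exceeds $1$. Indeed, $|x-y|^{n+2}$ is a mean value gauge on $\R^n$, and Theorem \ref{tB} applies.

(ii) At order two, Theorem \ref{t2} uses a maximal function. We have not proved an analogue of the second order square function characterizations of \cite{AMV,DLYY}. We also do not determine the largest possible exponent $\theta$ in Theorem \ref{t1}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGG} T. Adamowicz, M. Gaczkowski and P. G\'orka, Harmonic functions on metric measure spaces, Rev. Mat. Complut. 32 (2019).

\bibitem{AMV} R. Alabern, J. Mateu and J. Verdera, A new characterization of Sobolev spaces on $\R^n$, Math. Ann. 354 (2012).

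\bibitem{AB} N. Armstrong and I. Blank, Strong and weak mean value sets for elliptic operators: uniqueness and counterexamples, arXiv:2611.15988.

\bibitem{BLP} J. A. Barcel\'o, T. Luque and S. P\'erez-Esteva, Characterization of Sobolev spaces on the sphere, arXiv:1907.01571.

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, On the equivalence of parabolic Harnack inequalities and heat kernel estimates, J. Math. Soc. Japan 64 (2012).

\bibitem{BH} I. Blank and Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, Comm. Anal. Geom. 23 (2015).

\bibitem{Bu} S. M. Buckley, Is the maximal function of a Lipschitz function continuous?, Ann. Acad. Sci. Fenn. Math. 24 (1999).

\bibitem{Ca} L. A. Caffarelli, The Obstacle Problem, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1998.

\bibitem{Ch} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, Geom. Funct. Anal. 9 (1999).

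\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982).

\bibitem{Chr} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, Colloq. Math. 60/61 (1990).

\bibitem{CS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, Proc. Lond. Math. Soc. 96 (2008).

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, J. Austral. Math. Soc. Ser. A 60 (1996).

\bibitem{DLYY} F. Dai, J. Liu, D. Yang and W. Yuan, Littlewood--Paley characterizations of fractional Sobolev spaces via averages on balls, arXiv:1511.07598.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, Math. Scand. 104 (2009).

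\bibitem{GH} A. Grigor'yan and J. Hu, Heat kernels and Green functions on metric measure spaces, Canad. J. Math. 66 (2014).

\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996).

\bibitem{Hy} M. Hyde, Quantitative harmonic approximations and Dorronsoro's theorem in metric measure spaces, arXiv:2603.17590.

\bibitem{Ki} A. Kijowski, Characterization of mean value harmonic functions on norm induced metric measure spaces with weighted Lebesgue measure, Electron. J. Differential Equations 2020, No. 8.

\bibitem{MS} R. A. Mac\'ias and C. Segovia, Lipschitz functions on spaces of homogeneous type, Adv. in Math. 33 (1979).

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).

\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954).

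\bibitem{Sh} N. Shanmugalingam, Newtonian spaces: an extension of Sobolev spaces to metric measure spaces, Rev. Mat. Iberoamericana 16 (2000).

\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces II, Osaka J. Math. 32 (1995); III, J. Math. Pures Appl. 75 (1996).

\bibitem{Wi} T. J. Willmore, Mean value theorems in harmonic Riemannian spaces, J. London Math. Soc. 25 (1950).

\end{thebibliography}

\end{document}
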